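\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mod}{Mod}
\newcommand{\F}{\mathcal F}
\newcommand{\Orb}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\q}{\mathfrak q}
\newcommand{\z}{\mathfrak z}
\newcommand{\St}{\mathrm{St}}

\title{\bf Fitting ideals determine degenerations of modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that Fitting ideals, taken with coefficients in commutative rings, form a complete set of obstructions to degenerations of finite-dimensional modules. The hom order is the same condition up to integral closure. The criterion also characterizes stable degenerations of Cohen-Macaulay modules over a Gorenstein isolated singularity, and these turn out to be orbit closures over a single artinian quotient. Finally, we prove that degeneration of finitely generated modules is transitive over every algebra.
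\end{abstract}

\section{Introduction}

Let $k$ be an algebraically closed field and $R$ a finite-dimensional $k$-algebra. The left $R$-module structures on $k^n$ form an affine variety $\Mod_R^n$, and the isomorphism class of a module $M$ is an orbit $\Orb(M)$ of $\GL_n(k)$. One says that $M$ degenerates to $N$ when $N$ lies in the closure of $\Orb(M)$. A basic problem is to find invariants of modules that decide when this happens.

The classical candidate is the hom order, which asks that $\dim\Hom_R(M,Y)\le\dim\Hom_R(N,Y)$ for all finite-dimensional $Y$. It is always necessary. It is sufficient for representation-finite algebras \cite{Z1} and tame quivers \cite{B}, but an example of Carlson shows that it is not sufficient in general \cite{R}. For tuples of matrices under similarity, criteria in terms of ranks were conjectured by Curto and Herrero \cite{CH} and by Hadwin and Larson \cite{HL}. Both are false \cite{HL,DKMV}. See \cite{DM} for a recent study of small cases.

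Yoshino \cite{Y2} extended the notion of degeneration to finitely generated modules over noetherian algebras. In \cite{Y3} he introduced its stable version for Cohen-Macaulay modules, where module varieties are not available. There he also found a new obstruction: if $R$ is commutative and $M$ degenerates to $N$, then the Fitting ideals satisfy $\F_i^R(N)\subseteq\F_i^R(M)$. This obstruction detects Carlson's example.

The purpose of this paper is to prove a converse, for which we allow coefficients. A \emph{test pair} $(S,X)$ consists of a commutative $k$-algebra $S$ and a finitely presented right $S\otimes_kR$-module $X$. We call it \emph{finite} if $S$ and $X$ are finite-dimensional. For $R$-modules $M$ and $N$ of the same dimension, consider the following conditions, where the bar denotes integral closure.
\begin{itemize}
\item[(1)] $M$ degenerates to $N$.
\item[(2)] $\F_0^S(X\otimes_RN)\subseteq\F_0^S(X\otimes_RM)$ for all test pairs.
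\item[(3)] $\F_0^S(X\otimes_RN)\subseteq\overline{\F_0^S(X\otimes_RM)}$ for all test pairs.
\item[(4)] $M$ precedes $N$ in the hom order.
\end{itemize}
Our results are the following.
\begin{itemize}
\item For every $R$, in every characteristic, $(1)\Leftrightarrow(2)$ (Theorem \ref{main}). The proof gives a spanning set for the prime ideal of every orbit closure (Theorem \ref{equations}) and a corrected form of the Hadwin--Larson conjecture (Corollary \ref{tuples}).
\item We have $(3)\Leftrightarrow(4)$ (Theorem \ref{hom}). Thus degeneration differs from the hom order exactly as an ideal differs from its integral closure.
\item Let $R$ instead be a complete Gorenstein isolated singularity. For Cohen-Macaulay modules of equal ranks, stable degeneration is equivalent to (2) for finite test pairs. It is also equivalent to an orbit closure relation over $R/J$, for one parameter ideal $J$ depending only on $R$. Theorem \ref{isolated} proves this together with a version for Cohen-Macaulay rings.
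\item Degeneration is transitive over every algebra, and stable degeneration is transitive over every Gorenstein local algebra (Theorem \ref{transitive}).
\end{itemize}

Minors of matrices with constant coefficients define the rank schemes studied in \cite{RZ}. Their points are governed by the hom order, so they can be larger than orbit closures. Stable degenerations over certain simple singularities were described by a stable hom relation in \cite{H}. Our proof of $(2)\Rightarrow(1)$ is modelled on the description of semi-invariants of quivers by determinants \cite{DW,DZ,SV}, with covariants in place of semi-invariants.

The transitivity of degeneration was an open question. Takahashi \cite{T} showed that if $L$ degenerates to $M$ and $M$ to $N$, then $L^{\oplus e}$ degenerates to $N^{\oplus e}$ for some $e>0$. The stable case was known for complete isolated singularities over infinite fields \cite[Proposition 8.3]{Y3}.

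Sections 2 and 3 collect the results that we use. The four statements above are proved in Sections 4 to 7, in that order. The field $k$ is algebraically closed except in Section 7, and unadorned tensor products are over $k$.

\section{Review of degenerations}

Put $V=k[t]_{(t)}$ and $K=k(t)$. Cohen-Macaulay modules are understood to be maximal, and the zero module is allowed.

\begin{defn}[\cite{Y2,Y3}]\label{def}
(1) Let $M,N$ be finitely generated modules over a $k$-algebra $R$. Then $M$ \emph{degenerates} to $N$ if there is a finitely generated $V$-flat $R\otimes V$-module $Q$ with $Q_t\cong M\otimes K$ and $Q/tQ\cong N$.

(2) Let $R$ be Gorenstein local and let $M,N$ be Cohen-Macaulay. Then $\underline M$ \emph{stably degenerates} to $\underline N$ if there is a Cohen-Macaulay $R\otimes V$-module $Q$ for which these two isomorphisms hold up to projective summands.
\end{defn}

For finite-dimensional algebras, (1) agrees with the definition by orbit closures \cite{Y2}.

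\begin{thm}[Riedtmann \cite{R}, Zwara \cite{Z2}]\label{RZ}
Over a finite-dimensional algebra, $M$ degenerates to $N$ if and only if there is an exact sequence of finite-dimensional modules
\begin{equation}\label{seq}
0\longrightarrow Z\xrightarrow{\ \binom{\phi}{\psi}\ }M\oplus Z\longrightarrow N\longrightarrow0.
\end{equation}
In that case the sequence can be chosen with $\psi$ nilpotent.
\end{thm}

\begin{thm}[Yoshino]\label{Ytri}
Let $R$ be a complete Gorenstein local $k$-algebra with residue field $k$ and an isolated singularity. Then $\underline M$ stably degenerates to $\underline N$ if and only if there is a triangle $\underline Z\to\underline M\oplus\underline Z\to\underline N\to\underline Z[1]$ in the stable category of Cohen-Macaulay modules.
\end{thm}

Theorems 5.1 and 6.1 of \cite{Y3} state this with the endomorphism of $\underline Z$ nilpotent. The last step in the proof of Theorem 6.1 there shows that nilpotence can always be arranged.

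If a module $Y$ over a commutative ring $S$ is the cokernel of a matrix with $r$ rows, its Fitting ideal $\F_i^S(Y)$ is generated by the minors of size $r-i$. Fitting ideals commute with base change, and $\F_0^S(Y\oplus Y')=\F_0^S(Y)\F_0^S(Y')$.

\section{Remarks on tilting modules}

Let $W=k^n$ and $G=\GL(W)$. A finite-dimensional rational $G$-module is \emph{tilting} if it and its dual have good filtrations. In characteristic zero every such module is tilting. We use the following facts.
\begin{itemize}
\item[(T1)] Tensor products of tilting modules are tilting \cite[II.E]{J}.
\item[(T2)] A polynomial tilting module of degree $m$ is a summand of a direct sum of modules $\bigwedge^{a_1}W\otimes\dots\otimes\bigwedge^{a_s}W$ with $a_1+\dots+a_s=m$ \cite[Section 3]{D}.
\item[(T3)] (Skew Howe duality.) For finite-dimensional vector spaces $U$ and $U'$, the space
\[
\Hom_G\big(\textstyle\bigwedge^m(U\otimes W),\bigwedge^m(U'\otimes W)\big)
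\]
is spanned by the maps $\bigwedge^m(P\otimes1)$ with $P\in\Hom_k(U,U')$ \cite[Section 3]{D}, \cite{AR}.
\end{itemize}
Statement (T3) is usually given for $U=U'$. The general case follows by applying it to $U\oplus U'$. The next lemma rests on a standard property of Steinberg modules.

\begin{lemma}\label{tilt}
Let $H$ be a finite-dimensional polynomial $G$-module of degree $bn$. There is $j\ge0$ such that, with $m=(b+j)n$, the module $H\otimes\det^j$ is the sum of the images of all $G$-homomorphisms
\[
\textstyle\bigwedge^m(k^m\otimes W)\longrightarrow H\otimes\det^j.
\]
\end{lemma}

\begin{proof}
Each product of exterior powers in (T2) is a summand of $\bigwedge^m(k^m\otimes W)$. It is therefore enough to write $H\otimes\det^j$ as a quotient of a polynomial tilting module of degree $m$. In characteristic zero, take $j=0$.

In characteristic $p$, choose a power $q>bn$ of $p$. Let $\St$ be the Steinberg module of highest weight $\sigma=(q-1)(n-1,\dots,1,0)$. It is tilting, and it is self-dual up to a power of $\det$. The weight $\sigma+\nu$ is dominant for every weight $\nu$ of $H$ or $H^*$. By the tensor identity and Kempf's vanishing theorem, $\St\otimes H$ and $\St\otimes H^*$ have good filtrations. So $\St\otimes H$ is tilting, and by (T1) so is $\St^*\otimes\St\otimes H$. Evaluation maps the latter module onto $H$. After tensoring with $\det^j$ for $j=(q-1)(n-1)$, all its weights have nonnegative entries, so it is polynomial, of degree $m$.
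\end{proof}

\section{Conditions for degeneration}

This section is devoted to the following theorem.

\begin{thm}\label{main}
Let $R$ be a finite-dimensional $k$-algebra, and let $M,N$ be $R$-modules of dimension $n$. The following are equivalent.
\begin{itemize}
\item[$(1)$] $M$ degenerates to $N$.
\item[$(2)$] $\F_i^S(X\otimes_RN)\subseteq\F_i^S(X\otimes_RM)$ for all test pairs $(S,X)$ and all $i\ge0$.
\item[$(3)$] $\F_0^S(X\otimes_RN)\subseteq\F_0^S(X\otimes_RM)$ for all finite test pairs with $S$ local.
\end{itemize}
\end{thm}

We first determine the equations of an orbit closure. For this, $R$ may be any finitely generated $k$-algebra. Fix a finite-dimensional subspace $E\subseteq R$ that contains $1$ and generates $R$. A point of $\Mod_R^n$ is an algebra homomorphism $\rho:R\to\End_k(W)$. The entries of the matrices $\rho(e)$, $e\in E$, generate the coordinate ring. Put
\[
\mu_\rho:E\otimes W\to W,\qquad e\otimes w\mapsto\rho(e)w.
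\]

Let $S_{a,b}$ be the graded polynomial ring of functions on $\Hom_k(k^a,k^b\otimes E)$. Let $P$ be the generic $b\times a$ matrix with entries in $S_{a,b}\otimes E$, and let $X_{a,b}$ be the right $S_{a,b}\otimes R$-module that it presents. Then $X_{a,b}\otimes_R(W,\rho)$ is presented over $S_{a,b}$ by the $bn\times an$ matrix of linear forms
\[
P(\rho)=(1\otimes\mu_\rho)\circ(P\otimes1_W).
\]
Identify $\bigwedge^{bn}(k^b\otimes W)$ with $k$ by the standard basis, and set
\[
\Delta_w(\rho)=\textstyle\bigwedge^{bn}(P(\rho))(w)\in(S_{a,b})_{bn}
\qquad\big(w\in\bigwedge^{bn}(k^a\otimes W)\big).
\]
These elements form the linear span $D_{a,b}(\rho)$ of the minors of size $bn$ of $P(\rho)$. This span generates the $0$th Fitting ideal and is its component of degree $bn$. In particular it depends only on the orbit of $\rho$.

\begin{thm}\label{equations}
The ideal of $\overline{\Orb(M)}$ in $k[\Mod_R^n]$ is spanned by the functions
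\[
\rho\longmapsto\theta(\Delta_w(\rho)).
\]
Here $a,b\ge1$, $w\in\bigwedge^{bn}(k^a\otimes W)$, and $\theta$ is a linear form on $(S_{a,b})_{bn}$ that vanishes on $D_{a,b}(M)$.
\end{thm}

\begin{proof}
These functions vanish on $\Orb(M)$, since $D_{a,b}$ is constant on orbits.

For the converse, put $L_b=\bigwedge^{bn}(k^b\otimes E\otimes W)$, with $G$ acting through $W$. Each $v\in L_b$ defines a regular function
\[
f_v(\rho)=\textstyle\bigwedge^{bn}(1\otimes\mu_\rho)(v)\in\bigwedge^{bn}(k^b\otimes W)=k.
\]
Writing $k^{b+b'}=k^b\oplus k^{b'}$, we have
\begin{equation}\label{rules}
f_{gv}(g\rho g^{-1})=\det(g)^bf_v(\rho),\qquad f_{v\wedge v'}=f_vf_{v'}
\end{equation}
for $g\in G$, $v\in L_b$ and $v'\in L_{b'}$.

Let $w_1,\dots,w_n$ be the standard basis of $W$. The vector
\[
v_0=(1\otimes w_1)\wedge\dots\wedge(1\otimes w_n)\in L_1
\]
spans a copy of $\det$, and $f_{v_0}=1$. If its $i$th factor is replaced by $e\otimes w_l$, the corresponding function is the $(i,l)$ entry of $\rho(e)$. By (\ref{rules}), every polynomial of degree at most $b$ in these entries is therefore of the form $f_v$ with $v\in L_b$.

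Let $H_b\subseteq L_b$ consist of the $v$ for which $f_v$ vanishes on $\Orb(M)$. By (\ref{rules}) it is a $G$-submodule, and it is polynomial of degree $bn$. Wedging with one copy of $v_0$ in each of $j$ new summands gives a $G$-embedding
\[
H_b\otimes{\det}^j\longrightarrow H_{b+j}
\]
that does not change the associated functions.

Now let $f$ vanish on $\Orb(M)$. Write $f=f_v$ with $v\in H_b$ and $b\ge1$. Choose $j$ by applying Lemma \ref{tilt} to $H_b$, and put $c=b+j$ and $m=cn$. Then $f$ is a sum of functions $f_{\gamma(w)}$, where
\[
\gamma:\textstyle\bigwedge^m(k^m\otimes W)\longrightarrow H_c\subseteq\bigwedge^m(k^c\otimes E\otimes W)
\]
is a $G$-homomorphism and $w$ is a vector in its source.

Fix such a $\gamma$. By (T3) with $U'=k^c\otimes E$, we can write
\[
\gamma=\sum_r\lambda_r\textstyle\bigwedge^m(P_r\otimes1),\qquad\lambda_r\in k,\quad P_r\in\Hom_k(k^m,k^c\otimes E).
\]
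Define a linear form on $(S_{m,c})_m$ by $\theta(s)=\sum_r\lambda_rs(P_r)$. Then
\[
f_{\gamma(w)}(\rho)=\theta(\Delta_w(\rho))\qquad\text{for all }w\text{ and }\rho.
\]
The image of $\gamma$ lies in $H_c$, so the left side is zero at $M$ for every $w$. Hence $\theta$ vanishes on $D_{m,c}(M)$, and $f_{\gamma(w)}$ has the required form.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
$(1)\Rightarrow(2)$: Present $X$ by a $b\times a$ matrix $C$ over $S\otimes R$, and put $\mathfrak a=\F_i^S(X\otimes_RM)$. A minor of size $bn-i$ of $C(\rho)$, regarded as a function of $\rho$, is an element of $S\otimes k[\Mod_R^n]$. Its image in $(S/\mathfrak a)\otimes k[\Mod_R^n]$ vanishes on $\Orb(M)$, and hence on the closure. So its value at $N$ belongs to $\mathfrak a$.

$(2)\Rightarrow(3)$ is clear.

$(3)\Rightarrow(1)$: Let $S$ be the quotient of $S_{a,b}$ by all forms of degree greater than $bn$, and put $X=S\otimes_{S_{a,b}}X_{a,b}$. This is a finite test pair with $S$ local. By base change, (3) gives $D_{a,b}(N)\subseteq D_{a,b}(M)$. This holds for all $a,b$, so every function in Theorem \ref{equations} vanishes at $N$.
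\end{proof}

For the free algebra, with $E$ spanned by $1$ and the generators, Theorem \ref{equations} has the following consequence.

\begin{cor}\label{tuples}
Let $A=(A_1,\dots,A_r)$ and $B=(B_1,\dots,B_r)$ be tuples of $n\times n$ matrices, and let $P_0,\dots,P_r$ denote $b\times a$ matrices of independent variables. Then $B$ lies in the closure of the similarity orbit of $A$ if and only if, for all $a\ge b\ge1$, every maximal minor of
\[
P_0\otimes I+\textstyle\sum_iP_i\otimes B_i
\]
is a $k$-linear combination of the maximal minors of $P_0\otimes I+\sum_iP_i\otimes A_i$.
\end{cor}

The conjecture of Hadwin and Larson compares only the ranks of these pencils at scalar values of the $P_i$; see \cite[Section 2]{DKMV}.

\begin{rem}
A single test pair suffices for all modules of dimension $n$. Indeed, an orbit is parametrized from $\mathbb P(\End_kW)$ by forms of degree $n$. Its closure therefore has degree at most $b_0=n^{n^2-1}$, and is the zero set of polynomials of degree at most $b_0$. The proof above treats all these polynomials with $b=b_0+j$ and $a=bn$, where $j$ depends only on $n$ and the characteristic.
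\end{rem}

\section{Degeneration and the hom order}

We now identify the part of Theorem \ref{main} that the hom order retains.

\begin{thm}\label{hom}
Let $R$, $M$, $N$ be as in Theorem \ref{main}. The following are equivalent.
\begin{itemize}
\item[$(1)$] $\dim\Hom_R(M,Y)\le\dim\Hom_R(N,Y)$ for all finite-dimensional $Y$.
\item[$(2)$] For every test pair, $\F_0^S(X\otimes_RN)$ is contained in the integral closure of $\F_0^S(X\otimes_RM)$.
\end{itemize}
\end{thm}

\begin{proof}
By $k$-duality, (1) says that $\dim(X\otimes_RM)\le\dim(X\otimes_RN)$ for all finite-dimensional right $R$-modules $X$.

$(2)\Rightarrow(1)$: Regard such an $X$ as a module over $k[s]\otimes R$, with $s$ acting as zero. The two Fitting ideals are generated by $s^{\dim(X\otimes_RN)}$ and $s^{\dim(X\otimes_RM)}$, and ideals of $k[s]$ are integrally closed.

$(1)\Rightarrow(2)$: Take $E=R$. Every test pair is a base change of some $(S_{a,b},X_{a,b})$, and integral dependence survives base change. So we may assume that $S$ is a polynomial ring.

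We use the valuative criterion in the following form. An element $f\in S$ is integral over an ideal $I$ if $\lambda(f)\in\lambda(I)k[[s]]$ for all $k$-algebra maps $\lambda:S\to k[[s]]$. To see this, suppose $I\ne0$ and $f\notin\overline I$. On the normalized blow-up of $I$, the function $f$ then has smaller order than $I$ along some divisor, and a transversal arc at a general point of that divisor violates the condition. For $I=0$, evaluate at a point.

It is thus enough to prove the inclusion of the Fitting ideals themselves when $S=k[[s]]$. In this case $\F_0^S(X\otimes_RM)=(s^{\ell(M)})$, where $s^\infty=0$ and
\[
\ell(M)=\sup_j\,\dim\big((X/s^jX)\otimes_RM\big).
\]
Each $X/s^jX$ is finite-dimensional, so (1) gives $\ell(M)\le\ell(N)$.
\end{proof}

\begin{ex}
Let $R=k[x,y]/(x^2,y^2)$, $M=R$ and $N=R/(x-\lambda y)\oplus R/(x-\mu y)$, with $\lambda+\mu\ne0$. This is Carlson's example. Since $M\oplus k^2$ degenerates to $N\oplus k^2$ \cite{R}, the hom inequalities hold. For the test pair $(R,R)$, the Fitting ideals of $M$ and $N$ are $0$ and $(xy)$, as computed in \cite[Example 7.4]{Y3}. The second is integral over the first but is not contained in it.
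\end{ex}

The product formula for $\F_0$ explains such failures of cancellation. By Theorem \ref{main}, $M\oplus Y$ degenerates to $N\oplus Y$ exactly when the inclusion of $0$th Fitting ideals holds, for every test pair, after both sides are multiplied by $\F_0^S(X\otimes_RY)$.

\section{The case of an isolated singularity}

In this section $(R,\m,k)$ is a complete Cohen-Macaulay local $k$-algebra of dimension $d\ge1$ with an isolated singularity. Two modules have \emph{equal ranks} if their ranks agree at each minimal prime. For Cohen-Macaulay modules $M,N$ of equal ranks and any parameter ideal $\q$, the modules $M/\q M$ and $N/\q N$ have the same length.

\begin{thm}\label{isolated}
There is a parameter ideal $J$ of $R$ such that the following are equivalent for all Cohen-Macaulay modules $M,N$ of equal ranks.
\begin{itemize}
\item[$(1)$] There is an exact sequence $0\to Z\to M\oplus Z\to N\to0$ with $Z$ Cohen-Macaulay.
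\item[$(2)$] $\F_i^S(X\otimes_RN)\subseteq\F_i^S(X\otimes_RM)$ for all finite test pairs and all $i\ge0$.
\item[$(3)$] $\F_0^S(X\otimes_RN)\subseteq\F_0^S(X\otimes_RM)$ for all finite test pairs.
\item[$(4)$] $N/JN$ lies in the orbit closure of $M/JM$ in the module variety of $R/J$.
\end{itemize}
If $R$ is Gorenstein, they are also equivalent to:
\begin{itemize}
\item[$(5)$] $\underline M$ stably degenerates to $\underline N$.
\end{itemize}
\end{thm}

The difficulty lies in $(4)\Rightarrow(1)$. Theorem \ref{RZ} provides a module over $R/J$ whose size we do not control, and we must lift it with a loss of precision that is independent of that size. We prepare several lemmas for this.

For a finitely generated module $Y$ over a commutative noetherian ring $A$, let $\mathfrak s_A(Y)$ be the ideal of those $a\in A$ for which $a\cdot1_Y$ factors through a finitely generated free module. Equivalently, $a$ kills $\Ext^1_A(Y,Y')$ for all finitely generated $Y'$. For any ideal $I$, the image of $\mathfrak s_A(Y)$ lies in $\mathfrak s_{A/I}(Y/IY)$.

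Let $T=k[[z_1,\dots,z_d]]\subseteq R$ be a Noether normalization. The Noether different $\mathfrak N(R/T)$ consists of the elements $\sum a_jb_j$, where $\varepsilon=\sum a_j\otimes b_j\in R\otimes_TR$ satisfies $(r\otimes1)\varepsilon=(1\otimes r)\varepsilon$ for all $r\in R$. Since $R$ has an isolated singularity and $k$ is perfect, the sum of these ideals over all $T$ contains a power of $\m$ \cite[Chapter 6]{Y1}, \cite[Chapter 15]{LW}.

We may therefore fix Noether normalizations $T_1,\dots,T_s$ and a system of parameters
\[
y_1,\dots,y_d\in\mathfrak N(R/T_1)+\dots+\mathfrak N(R/T_s).
\]
Write $I_r=(y_1^r,\dots,y_d^r)$. Choose parameter ideals $\z_l$ of $T_l$, and then a parameter ideal $J$ of $R$, such that
\begin{equation}\label{J}
J\subseteq\z_lR\subseteq I_5\qquad(1\le l\le s).
\end{equation}

\begin{lemma}\label{different}
Let $\z$ be an ideal of $T_l$, and let $Y$ be a finitely generated $R/\z R$-module that is free over $T_l/\z$. Then the image of $\mathfrak N(R/T_l)$ lies in $\mathfrak s_{R/\z R}(Y)$.
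\end{lemma}

\begin{proof}
For $\varepsilon$ as above, $u\mapsto\sum a_j\otimes b_ju$ is an $R$-linear map from $Y$ to the free $R/\z R$-module $R\otimes_{T_l}Y$. Its composite with the multiplication map is $\sum a_jb_j$.
\end{proof}

Taking $\z=0$, we see that $I_1\subseteq\mathfrak s_R(Y)$ for every Cohen-Macaulay module $Y$. The following lemma of Maranda type is known \cite[Chapter 6]{Y1}. We include its short proof.

\begin{lemma}\label{maranda}
Let $Y,Y'$ be Cohen-Macaulay and let $r\ge1$. Every homomorphism $Y/I_{2r}Y\to Y'/I_{2r}Y'$ agrees modulo $I_r$ with a homomorphism $Y\to Y'$.
\end{lemma}

\begin{proof}
Put $x_i=y_i^r$ and $Y_i=Y'/(x_1^2,\dots,x_i^2)Y'$. A map $Y\to Y_i=Y_{i-1}/x_i^2Y_{i-1}$ has an obstruction to lifting in $\Ext^1_R(Y,Y_{i-1})$. The obstruction for its reduction modulo $x_i$ is $x_i$ times this class, and so vanishes. Apply this for $i=d,\dots,1$.
\end{proof}

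Call a complex \emph{acyclic} if its homology vanishes in positive degrees. The next lemma is a Newton iteration for differentials, in the spirit of Elkik's approximation theorem \cite{E}.

\begin{lemma}\label{newton}
Let $A$ be a complete noetherian local ring, and let $y$ be a non-zero divisor in its maximal ideal. Let $\bar F$ be a resolution of an $A/y^5A$-module $\bar Z$ by finitely generated free modules. Suppose that $\bar F/y\bar F$ is acyclic and that $y\in\mathfrak s_{A/y^5A}(\bar Z)$. Then there is a finitely generated $A$-module $Z$ with a free resolution $F$ such that
\begin{itemize}
\item[{\rm(a)}] $F/y^4F\cong\bar F/y^4\bar F$ as complexes;
\item[{\rm(b)}] $\mathfrak s_A(Z)$ contains the preimage of $\mathfrak s_{A/y^5A}(\bar Z)$.
\end{itemize}
\end{lemma}

\begin{proof}
If $a\in\mathfrak s_{A/y^5A}(\bar Z)$, then multiplication by $a$ on $\bar F$ is homotopic to a chain map concentrated in degree zero. So there is a map $\bar h_a$ of degree one with
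\[
\bar\partial\bar h_a+\bar h_a\bar\partial=a\quad\text{on }\bar F_i\text{ for all }i\ge1.
\]
Lift $\bar F$ to a graded free $A$-module $F$. Lift $\bar\partial$ and $\bar h_a$ to graded maps $\partial$ and $h_a$, and put $h=h_y$. The following holds for $j=5$:
\begin{equation}\label{approx}
\partial^2\equiv0\ \ (\mathrm{mod}\ y^j),\qquad
\partial h+h\partial\equiv y\ \ (\mathrm{mod}\ y^2)\ \text{ on }F_i\ \ (i\ge1).
\end{equation}

Assume (\ref{approx}) for some $j\ge5$, and write $\partial^2=y^j\omega$. Since $y$ is a non-zero divisor, $\omega$ commutes with $\partial$. It has degree $-2$, so it vanishes on $F_0$. Hence on all of $F$ we have
\[
\partial(\omega h)+(\omega h)\partial=\omega(\partial h+h\partial)\equiv y\omega\pmod{y^2}.
\]
Put $\partial'=\partial-y^{j-1}\omega h$. Then
\[
\partial'^2=y^j\omega-y^{j-1}\omega(\partial h+h\partial)+y^{2j-2}(\omega h)^2\equiv0\pmod{y^{j+1}},
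\]
and the second congruence in (\ref{approx}) is unchanged. Repeating this step and passing to the limit in each degree gives a differential, again written $\partial$, that satisfies (a). The complex $F/yF$ is acyclic, so $F$ is acyclic by Nakayama's lemma. Put $Z=H_0(F)$.

For (b), let $a$ lie in the preimage. The chain map $u=a-\partial h_a-h_a\partial$ is homotopic to $a$. For $i\ge1$ its components have the form $u_i=y^4w_i$, and $w_1\partial=\partial w_2$. Let $Y$ be finitely generated and let $c:F_1\to Y$ be a cocycle. Then $cw_1$ is a cocycle, and $a[c]=y^4[cw_1]$. Thus
\[
a\Ext_A^1(Z,Y)\subseteq y^4\Ext_A^1(Z,Y).
\]
Taking $a=y$ and using Nakayama's lemma gives $y\Ext_A^1(Z,Y)=0$. It follows that $a\Ext_A^1(Z,Y)=0$ for every such $a$.
\end{proof}

\begin{prop}\label{lift}
Let $\bar Z$ be a finitely generated $R/I_5$-module such that
\[
\Tor_i^{R/I_5}(\bar Z,R/I_1)=0\ \ (i>0)\qquad\text{and}\qquad y_1,\dots,y_d\in\mathfrak s_{R/I_5}(\bar Z).
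\]
Then there is a Cohen-Macaulay $R$-module $Z$ with $Z/I_4Z\cong\bar Z/I_4\bar Z$.
\end{prop}

\begin{proof}
Put $R_j=R/(y_1^5,\dots,y_j^5)$, so that $R_0=R$. Let $F^{(d)}$ be a resolution of $Z_d=\bar Z$ by finitely generated free modules. By descending induction we construct $R_j$-modules $Z_j$ with free resolutions $F^{(j)}$ such that
\[
F^{(j)}/I_4F^{(j)}\cong F^{(d)}/I_4F^{(d)}\qquad\text{and}\qquad y_1,\dots,y_d\in\mathfrak s_{R_j}(Z_j).
\]

Suppose that $Z_j$ is given, with $j\ge1$. The complex $F^{(j)}/I_1F^{(j)}$ is acyclic by the hypothesis on $\Tor$. Since $y_{j+1},\dots,y_d$ is a regular sequence on $R/(y_1,\dots,y_j)$, Nakayama's lemma shows that $F^{(j)}/(y_1,\dots,y_j)F^{(j)}$ is acyclic. The module $R_j/y_jR_j$ has a finite filtration with factors $R/(y_1,\dots,y_j)$. Hence $F^{(j)}/y_jF^{(j)}$ is acyclic too. Lemma \ref{newton}, with $A=R_{j-1}$ and $y=y_j$, now gives $Z_{j-1}$.

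Finally, $Z=Z_0$ satisfies $\Tor^R_i(Z,R/I_1)=0$ for $i>0$, so it is Cohen-Macaulay.
\end{proof}

\begin{proof}[Proof of Theorem \ref{isolated}]
Let $J$ be as in (\ref{J}).

$(1)\Rightarrow(2)$: A finite-dimensional module $X$ is killed by some parameter ideal $\q$. The sequence in (1) stays exact modulo $\q$, because $N$ is Cohen-Macaulay. By Theorem \ref{RZ}, $M/\q M$ degenerates to $N/\q N$. Now apply Theorem \ref{main} to $R/\q$.

$(2)\Rightarrow(3)$ is clear, and $(3)\Rightarrow(4)$ is Theorem \ref{main} for $R/J$.

$(4)\Rightarrow(1)$: Theorem \ref{RZ} gives an exact sequence of $R/J$-modules
\begin{equation}\label{art}
0\longrightarrow\tilde Z\xrightarrow{\ \binom{\phi}{\psi}\ }M/JM\oplus\tilde Z\longrightarrow N/JN\longrightarrow0
\end{equation}
with $\psi$ nilpotent. Let $\q\supseteq J$ be a parameter ideal. For $i>0$ we have
\[
\Tor_i^{R/J}(N/JN,R/\q)=\Tor_i^R(N,R/\q)=0.
\]
So (\ref{art}) stays exact modulo $\q$. Moreover, the long exact sequence shows that $\psi$ acts surjectively on $\Tor_i^{R/J}(\tilde Z,R/\q)$. Since $\psi$ is nilpotent,
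\begin{equation}\label{tor}
\Tor_i^{R/J}(\tilde Z,R/\q)=0\qquad(i>0).
\end{equation}

Take $\q=\z_lR$. Then $N/\q N$ is free over $T_l/\z_l$. Apply the same nilpotence argument to (\ref{art}) modulo $\q$ and the functor $\Tor_1^{T_l/\z_l}(-,k)$. It shows that $\tilde Z/\q\tilde Z$ is free over $T_l/\z_l$.

Put $\bar Z=\tilde Z/I_5\tilde Z$. Lemma \ref{different} and (\ref{J}) show that the image of each $\mathfrak N(R/T_l)$ lies in $\mathfrak s_{R/I_5}(\bar Z)$. Hence so do $y_1,\dots,y_d$. By (\ref{tor}) for $I_5$ and $I_1$, and change of rings, $\Tor_i^{R/I_5}(\bar Z,R/I_1)=0$ for $i>0$. Proposition \ref{lift} now gives a Cohen-Macaulay module $Z$ with $Z/I_4Z\cong\tilde Z/I_4\tilde Z$.

By Lemma \ref{maranda} there is a map $f:Z\to M\oplus Z$ that agrees with $\binom{\phi}{\psi}$ modulo $I_2$. Thus $f$ is injective modulo $I_2$, with cokernel $N/I_2N$. Since $I_2$ is generated by a sequence that is regular on $Z$ and on $M\oplus Z$, the map $f$ is injective and its cokernel $N'$ is Cohen-Macaulay.

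We have $N'/I_2N'\cong N/I_2N$. Lemma \ref{maranda} gives a map $N'\to N$ that is bijective modulo $I_1$. It is surjective by Nakayama's lemma, and injective by the argument just used for $f$. So $N'\cong N$, which proves (1).

Now let $R$ be Gorenstein. The sequence in (1) gives a triangle, so (5) follows from Theorem \ref{Ytri}. Conversely, assume (5). The triangle in Theorem \ref{Ytri} comes from an exact sequence $0\to Z\to Y\to N\to0$ with $Y\oplus R^a\cong M\oplus Z\oplus R^b$ for some $a,b$. Since $M$ and $N$ have equal ranks, $a=b$. The Krull--Schmidt theorem gives $Y\cong M\oplus Z$, and (1) follows.
\end{proof}

The last paragraph also shows that the hypothesis of equal ranks is harmless in (5). Whenever $\underline M$ stably degenerates to $\underline N$, it can be arranged by adding free summands.

\begin{ex}
Stable degeneration cannot be replaced by degeneration in (5). Over $R=k[[x,y]]/(x^3-y^2)$ there is an exact sequence $0\to\m\to R\oplus\m\to\m\to0$. So $M=R$ and $N=\m$ satisfy all the conditions of Theorem \ref{isolated}. However, $R$ does not degenerate to $\m$ \cite[Section 3 and Example 5.2]{Y3}.
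\end{ex}

\section{Transitivity of degenerations}

In this section $k$ is any field, and degenerations are understood in the sense of Definition \ref{def}. The proof does not use the preceding sections.

\begin{thm}\label{transitive}
{\rm(1)} Let $R$ be any $k$-algebra, and let $L,M,N$ be finitely generated $R$-modules. If $L$ degenerates to $M$ and $M$ degenerates to $N$, then $L$ degenerates to $N$.

{\rm(2)} Over any Gorenstein local $k$-algebra, stable degeneration of Cohen-Macaulay modules is transitive.
\end{thm}

The idea is to make the first family constant to a high order, and then to carry out the second degeneration inside it.

\begin{lemma}\label{glue}
Let $Y,Y'$ be finitely generated $V$-flat $R\otimes V$-modules with $Y/t^{a+1}Y\cong Y'/t^{a+1}Y'$. Let $Q\subseteq Y$ be a finitely generated submodule containing $t^aY$. Then $Y'$ has a finitely generated submodule $Q'$ with $Q'_t=Y'_t$ and $Q'/tQ'\cong Q/tQ$.
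\end{lemma}

\begin{proof}
Let $Q'$ be the submodule containing $t^{a+1}Y'$ for which $Q'/t^{a+1}Y'$ corresponds to $Q/t^{a+1}Y$. It is finitely generated and contains $t^aY'$. Since $t^{a+1}Y\subseteq tQ$ and $t^{a+1}Y'\subseteq tQ'$, the isomorphism $Q/t^{a+1}Y\cong Q'/t^{a+1}Y'$ induces $Q/tQ\cong Q'/tQ'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{transitive}]
(1) Let $P$ realize the degeneration of $L$ to $M$, and let $Q$ realize that of $M$ to $N$. Both $Q$ and $Y=M\otimes V$ are finitely generated submodules of $M\otimes K$ that generate it over $K$. After multiplying $Q$ by a power of $t$, we have $t^aY\subseteq Q\subseteq Y$ for some $a$.

Let $P'$ be the base change of $P$ along the $k$-algebra map $V\to V$, $t\mapsto t^{a+1}$. It is finitely generated and $V$-flat, and
\[
P'_t\cong L\otimes K,\qquad P'/t^{a+1}P'\cong(P/tP)\otimes k[t]/(t^{a+1})\cong Y/t^{a+1}Y.
\]
Lemma \ref{glue} with $Y'=P'$ gives a $V$-flat module $Q'$ with $Q'_t\cong L\otimes K$ and $Q'/tQ'\cong N$.

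(2) Let $P$ and $Q$ realize the two stable degenerations. Adding free summands to $P$ and $M$, we may assume that $P/tP\cong M$. Adding a free summand to $Q$, we may assume that $Q_t\cong(M\otimes K)\oplus\Pi$ with $\Pi$ projective.

Choose a finitely generated $R\otimes V$-submodule $D\subseteq\Pi$ with $D_t=\Pi$, and put $Y=(M\otimes V)\oplus D$. As before, we may assume that $t^aY\subseteq Q\subseteq Y$. Define $P'$ as in (1), and apply Lemma \ref{glue} with $Y'=P'\oplus D$. We obtain a $V$-flat module $Q'$ with
\[
Q'_t\cong P'_t\oplus\Pi,\qquad Q'/tQ'\cong Q/tQ.
\]
Up to projective summands, these modules are $L\otimes K$ and $N$. Both are Cohen-Macaulay, and $t$ is a non-zero divisor on $Q'$. Hence $Q'$ is Cohen-Macaulay at every prime of $R\otimes V$, and it realizes a stable degeneration of $\underline L$ to $\underline N$.
\end{proof}

\end{document}
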